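\documentclass{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\sph{\mathbb{S}}
\newcommand\ep{\epsilon}
\newcommand\cE{\mathcal{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\ang[1]{\langle #1\rangle}
\newcommand\Id{\operatorname{Id}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Cubic Helmholtz eigenfunctions in the plane]{Long-range asymptotics and breakdown of the scattering matrix for cubic Helmholtz eigenfunctions in the plane}
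\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop the scattering theory of small solutions of the Kerr equation
\[
(\Delta-\lambda^2)u=\pm|u|^2u\quad\text{on }\RR^2,
\]
whose nonlinearity is of long range. We parametrize these solutions by Herglotz waves, and show that each is asymptotic to the sum of an incoming and an outgoing wave, with logarithmic phases that couple the two radiation patterns.

Our main result is that, in contrast with the short-range theory, the incoming pattern cannot be prescribed freely, however small it is. Let $1\le k<s<2k$, and consider small solutions whose radiation patterns are bounded in $H^k(\sph^1)$. Every function of norm $\ep$ in $H^s(\sph^1)$ lies within $e^{-1/(C\ep^2)}$ of the incoming pattern of such a solution, but some trigonometric polynomials of this size stay at distance $e^{-C/\ep^2}$ from all of them. Thus the nonlinear scattering matrix exists to all orders in the amplitude, but not exactly. The cause is a phase conjugation resonance at exponentially large angular momentum. The same resonance gives nonuniqueness for scattering by a Kerr disc of radius $R$, at incident amplitude $O((\log R)^{-1/2})$.
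\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the nonlinear Helmholtz equation $(\Delta-\lambda^2)u=\alpha|u|^2u$ on $\RR^2$, where $\Delta=-\partial_1^2-\partial_2^2$, $\lambda>0$ and $\alpha\in\RR\setminus\{0\}$. It is the standard model for linearly polarized monochromatic light in a Kerr medium \cite{BFT}. Its solutions give standing waves of the cubic Schr\"odinger equation, and for $\alpha<0$ it is the Ginzburg--Landau equation. After scaling it reads
\begin{equation}\label{NLH}
Pu=N[u],\qquad P=\Delta-1,\quad N[u]=2\kappa|u|^2u,\quad\kappa=\pm1 .
\end{equation}
All our results hold for both signs.

Let $(r,\theta)$ be polar coordinates and put $\hat r=r-\pi/4$. For smooth $c$, the Herglotz wave
\begin{equation}\label{herglotz}
Ec=\frac1{\sqrt{2\pi}}\int_0^{2\pi}e^{-ir\cos(\theta-\theta')}c(\theta')\,d\theta'
=r^{-1/2}\Big(e^{-i\hat r}c(\theta)+e^{i\hat r}c(\theta+\pi)+O(r^{-1})\Big)
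\end{equation}
solves $Pu=0$. The coefficient of $e^{-i\hat r}$, the incoming data, is arbitrary. It determines the coefficient of $e^{i\hat r}$, the outgoing data, and the map between them is the scattering matrix.

Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ} showed that this picture survives a nonlinearity of degree $p$ in dimension $n$ when $(p-1)(n-1)/2>2$. Any $f$ that is small in a suitable Sobolev space is the incoming data of a unique small solution, whose outgoing data $g$ is controlled with a fixed loss of derivatives. The loss was removed in \cite{GHS}. For \eqref{NLH} we have $(p-1)(n-1)/2=1$. The potential $|u|^2$ then decays like the Coulomb potential, and one expects logarithmic phase corrections. By analogy with the cubic Schr\"odinger equation on the line, one might also expect that, once these are included, there is again a scattering matrix for small data. We show that the first expectation is correct and the second is not.

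\subsection{Main results}

We call a solution $u\in C^2(\RR^2)$ of \eqref{NLH} \emph{small} if $|u|\le\eta\ang r^{-1/2}$, where $\ang r=(1+r^2)^{1/2}$ and $\eta>0$ is an absolute constant fixed in Section~\ref{sec:contraction}. We say that $u$ has \emph{data} $(f,g)\in C(\sph^1)^2$ if, uniformly in $\theta$ as $r\to\infty$,
\begin{equation}\label{expansion}
u=r^{-1/2}\Big(e^{-i\hat r-i\kappa(|f|^2+2|g|^2)\log r}f(\theta)+e^{i\hat r+i\kappa(|g|^2+2|f|^2)\log r}g(\theta)+O(r^{-1/10})\Big).
\end{equation}
Comparing the radii $r$ and $r+\pi/2$ shows that $u$ determines $|f|$ and $|g|$, and then $f$ and $g$. We write $H^s$ for $H^s(\sph^1)$, $s$ real, and give the circle total measure one.

\begin{thm}[Existence and asymptotics]\label{thm:exist}
There are $\ep_0,C>0$ and an injective map $U$, from the ball $\|c\|_{H^{3/4}}\le\ep_0$ to the set of small solutions, with the following properties.
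\begin{enumerate}
\item $U(c)$ has data $(f,g)$, with $\|f\|_{L^2}=\|g\|_{L^2}$ and
\[
\|f-c\|_{L^\infty}+\|g-c(\cdot+\pi)\|_{L^\infty}\le C\|c\|_{H^{3/4}}^3 .
\]
\item If $s>k\ge1$ and $\|c\|_{H^{3/4}}$ is small enough, depending on $s$ and $k$, then $\|(f,g)\|_{H^k}\le C_{s,k}\|c\|_{H^s}$.
\item Every small solution with $\ang r^{-1/2-\delta}\partial_\theta u\in L^2(\RR^2)$ for all $\delta>0$ has data. A small solution with data $(f,g)$ is determined by this pair, and it lies in the range of $U$ if $\|(f,g)\|_{H^1}\le\ep_0/C$.
\end{enumerate}
\end{thm}

Since $f$ equals $c$ up to a cubic error, it is natural to try to use $f$ as the parameter. This can be done with an error smaller than every power of the amplitude.

\begin{thm}[Main Theorem, approximate solvability]\label{thm:approx}
Let $s>k\ge1$. There is $C>0$ such that the following hold for all sufficiently small $\ep>0$.
\begin{enumerate}
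\item If $\|f_*\|_{H^s}\le\ep$, there is a small solution whose data satisfy $\|(f,g)\|_{H^k}\le C\ep$ and
\[
\|f-f_*\|_{H^k}\le e^{-1/(C\ep^2)} .
\]
Moreover, the Fourier coefficients of $f$ and $f_*$ agree up to frequency $e^{1/(C\ep^2)}$.
\item If two small solutions have data $(f,g)$, $(\tilde f,\tilde g)$ of norm at most $\ep$ in $H^1$, then
\[
\|g-\tilde g\|_{L^2}\le2\|f-\tilde f\|_{L^2}+e^{-1/(C\ep^2)} .
\]
\end{enumerate}
\end{thm}

The exponentially small errors are not a defect of the proof.

\begin{thm}[Main Theorem, breakdown of the scattering matrix]\label{thm:fail}\
\begin{enumerate}
\item Let $1\le k<q<2k$. For large odd $m$ there are numbers $\rho_m>0$, with $\rho_m^2\log m\to\pi/8$, such that the functions
\[
f^{(m)}=\rho_m+m^{-q}\cos m\theta ,
\]
which tend to zero in $H^s$ for every $s<q$, have the following property. Given any $\Gamma>0$, for all large odd $m$ there is no small solution with incoming data $f^{(m)}$ and $\|g\|_{H^k}\le\Gamma$. More generally, there is none whose data satisfy
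\begin{equation}\label{forbidden}
\|f-f^{(m)}\|_{L^2}\le\tfrac12m^{-q},\qquad\|(f,g)\|_{H^k}\le\Gamma .
\end{equation}
\item For every $s\ge1$ there are two sequences of small solutions, with data $(f_j,g_j)$ and $(\tilde f_j,\tilde g_j)$ tending to zero in $H^s$, such that $g_j\ne\tilde g_j$ and
\[
\|f_j-\tilde f_j\|_{H^s}\big/\|g_j-\tilde g_j\|_{L^2}\to0 .
\]
\end{enumerate}
\end{thm}

Thus the construction of \cite{GHSZ,GHS} has no analogue for \eqref{NLH} with any fixed loss of derivatives. Taking $q\in(s,2k)$ and $\log m\sim\ep^{-2}$, we see that the two halves of the Main Theorem match.

\begin{cor}
Let $1\le k<s<2k$, and let $\mathcal I^k$ be the set of incoming data of small solutions with $\|(f,g)\|_{H^k}\le1$. There is $C>0$ such that, for all small $\ep$,
\[
e^{-C/\ep^2}\le\sup_{\|f_*\|_{H^s}\le\ep}\operatorname{dist}_{H^k}(f_*,\mathcal I^k)\le e^{-1/(C\ep^2)} .
\]
\end{cor}

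The obstruction does not come from the way the phases in \eqref{expansion} are normalized. It is also present in a bounded medium, where the usual radiation condition applies.

\begin{thm}[Nonuniqueness for a large disc]\label{thm:disc}
For every sufficiently large $R$ there is $\rho\in\CC$, with $|\rho|\le(\log R)^{-1/2}$, such that the problem
\[
Pu=1_{\{r<R\}}N[u],\qquad(\partial_r-i)\big(u-\rho\sqrt{2\pi}J_0(r)\big)=o(r^{-1/2}),
\]
has a nonradial solution in $H^2_{\mathrm{loc}}(\RR^2)$. Its rotations form a continuum of solutions with the same incident wave.
\end{thm}

\begin{rem}
Theorem~\ref{thm:fail}(i) concerns small solutions with bounded outgoing data, which is the kind produced in \cite{GHSZ,GHS}. It leaves open whether $f^{(m)}$ is attained by a large solution, or by small solutions with $\|g\|_{H^k}\to\infty$. We also do not decide exact solvability when $s\ge2k$, or whether two small solutions in the whole plane can have exactly the same incoming data.
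\end{rem}

\subsection{Strategy of the proof}

The outgoing resolvent cannot be applied to $N[u]$, which has exactly the threshold decay $r^{-3/2}$. We use instead a right inverse $G$ of $P$ that imposes no condition at infinity: the $m$th Fourier mode is integrated outward from its turning point $r=|m|$. This operator acts on spaces that allow slow growth, and we solve
\begin{equation}\label{fixed}
u=Ec+GN[u]
\end{equation}
in such a space, after truncating the nonlinearity. An ordinary differential equation along each ray then shows that the truncation is never active, and yields \eqref{expansion}.

The map $c\mapsto f$ can be computed at radius $R$ with error $O(R^{-1/10})$, and at that radius it differs from the identity by $O(\ep^2\log R)$. This gives Theorem~\ref{thm:approx}.

For Theorem~\ref{thm:fail} we linearize at a radial solution of amplitude $\ep$. Its incoming and outgoing parts are counterpropagating waves, so the coefficient of $\bar\psi$ in the linearized nonlinearity $2|u|^2\psi+u^2\bar\psi$ has a nonoscillating part of size $\ep^2/r$. This couples any wave to the conjugate of the wave travelling in the opposite direction. For angular momentum $m$, the coupling accumulated over $m<r<m^2$ is of order $\ep^2\log m$. We find that, for odd $m$, the derivative of $c\mapsto f$ on the $m$th mode has determinant $\cos(4\ep^2\log m)+O(\ep^2)$. At a zero of the determinant, one component of $f$ can be reached only through quadratic terms, and these are too small when $g$ is bounded in $H^k$.

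\subsection{Previous literature}

Small solutions with a prescribed incident wave were first constructed by Guti\'errez \cite{Gut}, for the cubic equation in dimensions three and four. The closest work to ours is \cite{GHSZ,GHS}, described above. Mandel \cite{Man} extended Guti\'errez' method; in the plane it covers degrees $p>11/3$, or cubic terms with a decaying coefficient. The dual variational method of Ev\'equoz and Weth \cite{EW} was carried out in the plane in \cite{Ev}, again for higher powers. Radial solutions were studied in \cite{MMP}, and large incident waves for localized nonlinearities in \cite{CEW}. We know of no earlier treatment of the expansion \eqref{expansion} for nonradial solutions, or of the problem of prescribing $f$ in it.

For the cubic Schr\"odinger equation on the line, logarithmic phases were established by Ozawa \cite{Oz} and Hayashi--Naumkin \cite{HN}, and a modified scattering operator does exist for small data \cite{Ca,HN2}. From \cite{HN} and Lindblad--Soffer \cite{LS} we take the idea of pairing a slowly growing $L^2$ norm with an ordinary differential equation for the amplitude. Truncating a nonlinearity in order to work with growing functions is a standard device of centre manifold theory. Our norms are modelled on those of Agmon and H\"ormander \cite{AH}, and the use of angular regularity follows \cite{GHSZ}.

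The resonance is known in optics. Yariv and Pepper \cite{YP} found that a slab pumped by counterpropagating beams oscillates without mirrors when coupling times length reaches $\pi/2$; see also Firth and Par\'e \cite{FP}. Our point is that a cylindrical wave reaches this threshold however weak it is, and that this obstructs the nonlinear scattering problem.

\subsection{Outline of this paper}

Section~\ref{sec:linear} contains the linear estimates. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}, and Theorems~\ref{thm:approx}, \ref{thm:fail} and~\ref{thm:disc} in Section~\ref{sec:main}.

\section{A right inverse for the Helmholtz operator}\label{sec:linear}

We write $u=\sum u_m(r)e^{im\theta}$, and let $\Pi_M$ be the projection onto the modes $|m|\le M$. The disc $\{r<R\}$ is denoted $B_R$, and $\cA_0=B_1$, $\cA_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$.

\subsection{Bessel functions}

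Let $J_m,Y_m$ be the Bessel functions of order $|m|$, and put
\[
\omega_m(r)=\big(|r^2-m^2|+\ang m^{4/3}\big)^{-1/4},\qquad
\xi_m(r)=\int_{\min(r,|m|)}^{|m|}\sqrt{m^2/t^2-1}\,dt .
\]
Let $\tilde\omega_m=\omega_m$ for $m\ne0$, and $\tilde\omega_0=(1+\log_+r^{-1})\omega_0$. The uniform Airy approximation \cite[Ch.~11, \S10]{Ol} gives, for all $m$ and all $r>0$,
\begin{equation}\label{airy}
|J_m|\le C\omega_me^{-\xi_m},\qquad|Y_m|\le C\tilde\omega_me^{\xi_m}.
\end{equation}
Define
\[
e_m^\pm=\sqrt{\pi/2}\;i^{\pm|m|}(J_m\pm iY_m),\qquad E_m=e_m^-+(-1)^me_m^+=\sqrt{2\pi}\,i^{-|m|}J_m ,
\]
so that $(Ec)_m=c_mE_m$. The Liouville--Green approximation \cite[Ch.~6]{Ol} gives, uniformly for $r\ge\max(2|m|,1)$,
\begin{equation}\label{LG}
r^{1/2}e_m^\pm=e^{\pm i(\hat r+\phi_m)}+O\Big(\frac{m^2}{r^2}+\frac1r\Big),\qquad
\phi_m(r)=\int_r^\infty\Big(1-\sqrt{1-m^2/t^2}\Big)dt .
\end{equation}
Since $0\le\phi_m\le m^2/r$, we have in particular
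\begin{equation}\label{far}
|r^{1/2}e_m^\pm-e^{\pm i\hat r}|\le C\ang m^2/r,\qquad r\ge\max(m^2,1).
\end{equation}
Direct calculation shows that, for $R,M\ge1$,
\begin{gather}
\int_0^R\tilde\omega_m^2\,r\,dr\le\frac{CR^2}{\max(R,|m|)},\qquad
\int_0^R\omega_m^4\,r\,dr\le\frac{CR^2\log2R}{\max(R,|m|)^2},\label{w1}\\
\sum_{M\le\ang m<2M}\omega_m(r)^2\le\frac{CM}{\ang r},\qquad
\int_0^{2\ang m}\tilde\omega_m^2\,dr\le C.\label{w2}
\end{gather}

\subsection{Weighted spaces with angular regularity}

Set $\delta_0=10^{-3}$. For $s\ge0$ and $0<\delta\le\delta_0$, define
\[
\|u\|_{s,\delta}=\sup_{R\ge1}R^{-1/2-\delta}\|\ang{D_\theta}^su\|_{L^2(B_R)},\qquad\|F\|'_{s,\delta}=\|\ang rF\|_{s,\delta}.
\]
Our right inverse is
\begin{equation}\label{G}
(GF)_m(r)=\frac\pi2J_m(r)\int_{|m|}^rY_mF_m\,t\,dt-\frac\pi2Y_m(r)\int_0^rJ_mF_m\,t\,dt .
\end{equation}
Because $\xi_m$ is nonincreasing, \eqref{airy} implies
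\begin{equation}\label{K}
|(GF)_m(r)|\le C\omega_m(r)K_m(r),\qquad K_m(r):=\int_0^{\max(r,|m|)}\tilde\omega_m|F_m|\,t\,dt .
\end{equation}
The Wronskian relation gives $PGF=F$, mode by mode, away from the origin. Each mode is bounded, so this holds across the origin too.

Let $u=Ec+GF$. For $r\ge|m|$, expressing $J_m(r)$ and $Y_m(r)$ in \eqref{G} through $e_m^\pm(r)$ gives
\begin{equation}\label{VOP}
u_m=a_m^-e_m^-+a_m^+e_m^+,\quad u_m'=a_m^-(e_m^-)'+a_m^+(e_m^+)',\quad(a_m^\pm)'=\pm\tfrac i2\,r\,e_m^\mp F_m .
\end{equation}
Extend $a_m^\pm(r)$ continuously by a constant to $r\le|m|$, and set
\[
a^\pm=\sum_ma_m^\pm(r)e^{im\theta},\qquad Z=(a^-,a^+),\qquad Z_R=\Pi_{\sqrt R}Z(R),\qquad\iota c=(c,c(\cdot+\pi)).
\]
We call $Z$ the \emph{amplitude} of $u$. By \eqref{airy},
\begin{equation}\label{amp}
|a_m^-(r)-c_m|+|a_m^+(r)-(-1)^mc_m|\le CK_m(r).
\end{equation}

\begin{lemma}\label{lem:L2}
Let $u=Ec+GF$ and $\Lambda_s=\|c\|_{H^s}+\delta^{-1}\|F\|'_{s,\delta}$. For $R\ge1$, with absolute constants,
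\begin{gather}
\|u\|_{s,\delta}\le C\Lambda_s,\qquad\|Z_R\|_{H^s}\le CR^\delta\Lambda_s,\label{L2a}\\
\|Z_R-\Pi_{\sqrt R}\,\iota c\|_{H^s}\le CR^\delta\log(2R)\|F\|'_{s,\delta},\label{L2b}\\
\int_0^R\|u(r,\cdot)\|_{L^2}^4\,r\,dr\le CR^{4\delta}\log(2R)\Lambda_0^4 .\label{L4}
\end{gather}
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz and \eqref{w1} on each $\cA_j$, and then Minkowski's inequality. For $M\ge1$ this gives
\begin{align*}
\Big(\sum_{|m|\le M}\ang m^{2s}K_m(M)^2\Big)^{1/2}&\le C\sum_{2^j\le2M}2^{j/2}\|\ang{D_\theta}^sF\|_{L^2(\cA_j)}\\
&\le CM^\delta\min(\delta^{-1},\log2M)\|F\|'_{s,\delta}.
\end{align*}
With \eqref{amp}, this proves both estimates for $Z_R$. It also shows that $p_m(r):=|c_m|+K_m(r)$ satisfies
\begin{equation}\label{p}
\sum_{|m|\le M}\ang m^{2s}p_m(r)^2\le C\max(r,M)^{2\delta}\Lambda_s^2 .
\end{equation}
Summing over dyadic $M\ge R$, we get
\[
\sum_m\frac{R}{\max(R,|m|)}\ang m^{2s}p_m(R)^2\le CR^{2\delta}\Lambda_s^2 .
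\]
Now $|u_m(r)|\le C\omega_m(r)p_m(R)$ for $r\le R$. So the first bound in \eqref{w1} gives the estimate for $\|u\|_{s,\delta}$. The second, together with the triangle inequality for $\sum|u_m|^2$ in $L^2(r\,dr)$, gives \eqref{L4}.
\end{proof}

\begin{lemma}\label{lem:sup}
In Lemma~\ref{lem:L2} take $\delta=\delta_0$, and suppose $\Lambda_{3/4}<\infty$. Then $u$ and $Z$ are continuous, and for $r\ge1$,
\begin{gather}
\sup_{B_1}|u|\le C\Lambda_{3/4},\qquad\|Z(1)-\iota c\|_{L^\infty}\le C\|F\|'_{3/4,\delta_0},\label{sup0}\\
\|r^{1/2}u-a^-e^{-i\hat r}-a^+e^{i\hat r}\|_{L^\infty}+\|Z(r)-Z_r\|_{L^\infty}\le C\Lambda_{3/4}\,r^{-1/9}.\label{sup1}
\end{gather}
Moreover, for $r,R\ge1$,
\begin{equation}\label{sup2}
\partial_ra^\pm=\pm\tfrac i2r^{1/2}e^{\mp i\hat r}F+\cE^\pm,\qquad\int_R^{2R}\|\cE^\pm\|_{L^\infty}dr\le CR^{-1/9}\|F\|'_{3/4,\delta_0}.
\end{equation}
\end{lemma}

\begin{proof}
We sum the absolute values of the Fourier coefficients. By \eqref{w2}, \eqref{p} and Cauchy--Schwarz,
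\[
\sum_{M\le\ang m<2M}\big(\ang r^{1/2}|u_m|+|a_m^-|+|a_m^+|\big)\le CM^{-1/4}\max(r,M)^{\delta_0}\Lambda_{3/4}.
\]
This gives continuity and \eqref{sup0}; for the second bound there, take $c=0$ and use linearity. It also shows that the modes with $m^2>r$ contribute $O(r^{-1/8+\delta_0}\Lambda_{3/4})$ to \eqref{sup1}. By \eqref{far}, the other modes contribute at most
\[
Cr^{-1}\sum_{m^2\le r}\ang m^2p_m(r)\le Cr^{-1/8+\delta_0}\Lambda_{3/4}.
\]
The same splitting of modes in the last formula of \eqref{VOP} gives
$\|\cE^\pm(r)\|_{L^\infty}\le Cr^{3/8}\|F(r,\cdot)\|_{H^{3/4}}$.
Cauchy--Schwarz in $r$ then yields \eqref{sup2}.
\end{proof}

\subsection{An estimate from infinity}

The dual of \eqref{L2a} is an inequality of Agmon type. It allows us to recover $c$ from the solution at large radii.

\begin{lemma}\label{lem:back}
There are absolute constants $C,R_0$ with the following property. Let $w\in C^2(\RR^2)$ and $F=Pw$ satisfy $|F|\le C^{-1}\delta\ang r^{-1}|w|$, and let $w_m=h_mE_m+(GF)_m$. Then, for $R\ge R_0$,
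\[
\|\Pi_{R^{1/4}}h\|_{L^2}\le C\delta^{-1}R^\delta D(R),\qquad D(R):=\sup_{R/2\le r\le4R}r^{1/2}\|w(r,\cdot)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^2(\RR^2)$, and put $H=\sum_j2^{j(\delta-1/2)}1_{\cA_j}\varphi/\|\varphi\|_{L^2(\cA_j)}$, omitting the annuli on which $\varphi$ vanishes. Then $\|H\|'_{0,\delta}\le C$ and $\ang{\varphi,H}=\ang{P\varphi,GH}$, so \eqref{L2a} gives
\[
\sum_j2^{j(\delta-1/2)}\|\varphi\|_{L^2(\cA_j)}\le C\delta^{-1}\sum_j2^{j(\delta+1/2)}\|P\varphi\|_{L^2(\cA_j)} .
\]
Take $\varphi=\chi(r/R)w$, where $\chi$ is smooth, equal to $1$ on $[0,1]$, and zero beyond $2$. The term $\chi F$ in $P\varphi$ is absorbed on the left. By Caccioppoli's inequality, the commutator term has $L^2$ norm at most $CR^{-1/2}D(R)$. Hence
\[
\sum_j2^{-j/2}\|w\|_{L^2(\cA_j\cap B_R)}\le C\delta^{-1}R^\delta D(R).
\]
The left side controls both $R^{-1/2}\|w\|_{L^2(B_R)}$ and the $\ell^2$ norm of $(K_m(R))_{|m|\le R}$. If $|m|\le R^{1/4}$ and $R$ is large, then $\|E_m\|_{L^2(B_R)}\ge R^{1/2}/2$ by \eqref{far}. For such $m$, \eqref{K} and \eqref{w1} give $|h_m|\le CR^{-1/2}\|w_m\|_{L^2(B_R)}+CK_m(R)$, and the lemma follows.
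\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

\subsection{Contraction mapping}\label{sec:contraction}

The truncated nonlinearity
\[
N_\eta[u]=2\kappa\min\big(|u|^2,\eta^2\ang r^{-1}\big)u
\]
is Lipschitz in $u$ with constant $6\eta^2\ang r^{-1}$. For $0\le s\le1$, the description of $H^s$ by first differences therefore gives
\begin{equation}\label{Neta}
\|N_\eta[u]\|'_{s,\delta}\le C\eta^2\|u\|_{s,\delta}.
\end{equation}
By \eqref{L2a}, we can fix $\eta$ so small that, for every $c\in H^{3/4}$ of any size, the map $u\mapsto Ec+GN_\eta[u]$ is a contraction for $\|\cdot\|_{0,\delta_0}$ and preserves a closed set $\{\|u\|_{3/4,\delta_0}\le C\|c\|_{H^{3/4}}\}$. We also take $\eta$ small enough that Lemma~\ref{lem:back}, with $\delta=\delta_0$, applies to the difference of any two small solutions. Let $U(c)$ be the fixed point. For $u=U(c)$ and $F=N_\eta[u]$ we have $\Lambda_{3/4}\le C\|c\|_{H^{3/4}}$.

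If $u$ is any small solution, then $u-GN[u]$ is an entire solution of the Helmholtz equation. So \eqref{fixed} holds, mode by mode, for a unique sequence $c=(c_m)$, which we call the \emph{parameter} of $u$. By the contraction estimate, $u$ is determined by its parameter, and $u=U(c)$ if $c\in H^{3/4}$.

\subsection{Incoming and outgoing boundary data}

For $Z=(a^-,a^+)\in\CC^2$, define $\Phi_r(Z)\in\CC^2$ by
\[
\Phi_r(Z)^\pm=a^\pm\exp\big(\mp i\kappa(|a^\pm|^2+2|a^\mp|^2)\log r\big).
\]
This map preserves $|a^\pm|$, and the coefficients of $e^{-i\hat r}$ and $e^{i\hat r}$ in \eqref{expansion} are the components of $\Phi_r^{-1}(f,g)$. On bounded sets, and for $r\ge1$, the $j$th derivatives in $Z$ of $\Phi_r$ and $\Phi_r^{-1}$ are $O(\log^j2r)$.

\begin{lemma}\label{lem:ODE}
Let $I\subset[1,\infty)$ be an interval, and let $Z:I\to\CC^2$ be locally absolutely continuous with $|Z|\le\mu\le C$. Put $v=a^-e^{-i\hat r}+a^+e^{i\hat r}$, and suppose that
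\[
(a^\pm)'=\pm i\kappa r^{-1}e^{\mp i\hat r}|v|^2v+\cE^\pm,\qquad\int_{I\cap[R,2R]}|\cE^\pm|\,dr\le\nu R^{-1/9}\quad(R\ge1).
\]
Then $|\Phi_{r'}(Z(r'))-\Phi_r(Z(r))|\le C(\nu+\mu^3)r^{-1/9}\log2r$ for all $r<r'$ in $I$.
\end{lemma}

\begin{proof}
The nonoscillating part of $e^{\mp i\hat r}|v|^2v$ is $(|a^\pm|^2+2|a^\mp|^2)a^\pm$, and $\Phi_r(Z)$ is conserved by the system that contains only this part. Thus, with homogeneous cubic polynomials $Q_l$ in $Z,\bar Z$,
\[
\frac d{dr}\Phi_r(Z)=D\Phi_r(Z)\Big(\cE+r^{-1}\sum_{l=\pm2,\pm4}e^{il\hat r}Q_l(Z)\Big).
\]
The first term contributes $O(\nu r^{-1/9}\log2r)$. We integrate the others by parts. The boundary terms are $O(\mu^3r^{-1}\log2r)$. Since $|Z'|\le C\mu^3r^{-1}+|\cE|$, the new integrand is $O\big((\mu^3r^{-2}+r^{-1}|\cE|)\log^22r\big)$.
\end{proof}

\begin{prop}\label{prop:data}
\textup{(i)} If $\|c\|_{H^{3/4}}\le\ep\le\ep_0$, with $\ep_0$ small enough, then $u=U(c)$ is a small solution. It has data $(f,g)$, and
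\begin{gather}
\ang r^{1/2}|u|+|Z|\le C\ep,\qquad|\Phi_r(Z(r))-(f,g)|\le C\ep^3r^{-1/9}\log2r\quad(r\ge1),\label{small}\\
\|\Phi_R(Z_R)-(f,g)\|_{L^\infty}\le C\ep R^{-1/10}\quad(R\ge1).\label{finiteR}
\end{gather}

\textup{(ii)} Any small solution with parameter $c\in H^{3/4}$ has data, and $\|f\|_{L^2}=\|g\|_{L^2}$. The remainder in \eqref{expansion} is at most $C\|c\|_{H^{3/4}}r^{-1/10}$ for $r\ge1$.
\end{prop}

\begin{proof}
(i) By Lemma~\ref{lem:sup} and its proof, $|u|+|Z|\le C\ep$ for $r\le1$. Fix $\theta$ and a large constant $C_1$, and let $I=[1,r_*)$ be the maximal interval on which $|Z(r,\theta)|<C_1\ep$. If $\ep_0$ is small, then \eqref{sup1} shows that $N_\eta[u]=N[u]$ on this part of the ray. By \eqref{sup1} and \eqref{sup2}, Lemma~\ref{lem:ODE} applies with $\mu=C_1\ep$ and $\nu=C\ep$, where $C$ is independent of $C_1$. As $|\Phi_r(Z)|=|Z|$, we get $|Z|\le C\ep+CC_1^3\ep^3$ on $I$. Choosing first $C_1$ and then $\ep_0$, we conclude that $r_*=\infty$.

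This proves the first bound in \eqref{small}. Hence $u$ solves \eqref{NLH}, and it is smooth by elliptic regularity. Now \eqref{Neta} holds with $C\ep$ in place of $\eta$, so Lemma~\ref{lem:ODE} applies with $\nu=C\ep^3$. Therefore $\Phi_r(Z(r))$ converges uniformly to a limit $(f,g)$, at the rate stated. Using \eqref{sup1} and the Lipschitz bounds for $\Phi_r^{\pm1}$, we obtain \eqref{finiteR}, and also \eqref{expansion} with remainder $C\ep r^{-1/10}$.

(ii) Let $\Lambda=\|c\|_{H^{3/4}}$. For the expansion we may assume $\Lambda>\ep_0$, by (i). For $r\ge r_0:=\max(1,\Lambda^9)$, smallness of $u$ and \eqref{sup1} give $|v|\le C$, while \eqref{sup2} gives $|Z(r+\pi/2)-Z(r)|\le C$. Comparing $v(r)$ and $v(r+\pi/2)$, we find $|Z|\le C$. So Lemma~\ref{lem:ODE} applies on $[r_0,\infty)$ with $\nu+\mu^3\le C\Lambda$, and gives the expansion there. For $1\le r\le r_0$ the remainder is at most $C\le C'\Lambda r^{-1/10}$.

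Finally, \eqref{VOP} shows that, for $|m|\le R$,
\[
|a_m^+(R)|^2-|a_m^-(R)|^2=R\Im(\bar u_mu_m')(R)=-\Im\int_0^R\bar u_mF_m\,r\,dr .
\]
The right sides sum to zero over all $m$, since $\bar uF$ is real. Their sum over $|m|>\sqrt R$ is $O(R^{-3/4+2\delta_0})$, since $\|u\|_{3/4,\delta_0}$ and $\|F\|'_{3/4,\delta_0}$ are finite. Summing over $|m|\le\sqrt R$ and letting $R\to\infty$ gives $\|g\|_{L^2}=\|f\|_{L^2}$.
\end{proof}

The map $U$ is injective because $U(c)$ has parameter $c$. Part (i) of Theorem~\ref{thm:exist} follows from \eqref{small} at $r=1$ and \eqref{sup0}.

\subsection{Regularity of the boundary data}

\begin{lemma}\label{lem:tame}
Let $s>0$, and let $u=U(c)$, $\tilde u=U(\tilde c)$, where $c,\tilde c$ have norm at most $\ep\le\ep_0$ in $H^{3/4}$. Then
\begin{align}
\|u-\tilde u\|_{0,\delta}+\ep^{-2}\|N[u]-N[\tilde u]\|'_{0,\delta}&\le C\|c-\tilde c\|_{L^2}&&\text{if }C\ep^2\le\delta\le\delta_0,\label{lip}\\
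\|u\|_{s,\delta}+\ep^{-2}\|N[u]\|'_{s,\delta}&\le C_s\|c\|_{H^s}&&\text{if }C_s\ep^2\le\delta\le\delta_0.\label{tame}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{small}, the norms in \eqref{lip} are finite and $|N[u]-N[\tilde u]|\le C\ep^2\ang r^{-1}|u-\tilde u|$. So \eqref{lip} follows from \eqref{L2a} by absorption.

For \eqref{tame}, let $V$ be a smooth frequency cutoff equal to $1$ for $|m|\le M/8$ and to $0$ for $|m|\ge M/3$. It is bounded on $L^\infty(\sph^1)$ uniformly in $M$, and $(1-\Pi_M)N[V\varphi]=0$. Hence
\[
\|(1-\Pi_M)N[\varphi]\|_{L^2}\le C\|\varphi\|_{L^\infty}^2\|(1-\Pi_{M/8})\varphi\|_{L^2}.
\]
Let $A_l=\min(\ang{D_\theta},2^l)^s$. Uniformly in $l$, $\|A_l\varphi\|_{L^2}^2$ is comparable to
$\|\varphi\|_{L^2}^2+\sum_{j=0}^l2^{2js}\|(1-\Pi_{2^j})\varphi\|_{L^2}^2$.
It follows that $\|A_lN[\varphi]\|_{L^2}\le C_s\|\varphi\|_{L^\infty}^2\|A_l\varphi\|_{L^2}$. Since $A_l$ is bounded and commutes with $E$ and $G$, we may apply \eqref{L2a} to $A_lu$, absorb the nonlinear term, and let $l\to\infty$.
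\end{proof}

Suppose $\|Z\|_{L^\infty}\le C\ep$. Moser's composition estimate, applied to $Z/\ep$, gives
\begin{equation}\label{moser}
\|\Phi_R(Z)-Z\|_{H^s}\le C_s\,y(1+y)^{C_s}\|Z\|_{H^s},\qquad y=\ep^2\log R .
\end{equation}
To prove Theorem~\ref{thm:exist}(ii), fix $\delta\le\delta_0$ with $20s\delta<s-k$, and let $\ep=\|c\|_{H^{3/4}}$ be small enough for \eqref{tame}. By \eqref{L2a} and \eqref{moser}, $\|\Phi_R(Z_R)\|_{H^s}\le CR^{2\delta}\|c\|_{H^s}$. Taking $R=M^{10s}$ in \eqref{finiteR}, we obtain
\[
\|(1-\Pi_M)(f,g)\|_{L^2}\le CM^{-s+20s\delta}\|c\|_{H^s},\qquad M\ge1 .
\]
This gives the bound in $H^k$.

\subsection{Uniqueness and completeness}

Part (iii) of Theorem~\ref{thm:exist} follows from Proposition~\ref{prop:data}(ii) and the first three parts of the next result.

\begin{prop}\label{prop:converse}
Let $u,\tilde u$ be small solutions with parameters $c,\tilde c$.
\begin{enumerate}
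\item If $\|u\|_{1,\delta_0}<\infty$, then $c\in H^{3/4}$.
\item If $u$ and $\tilde u$ have the same data, then $u=\tilde u$.
\item If $u$ has data in $H^{7/8}$, then $\|c\|_{H^{3/4}}\le C\|(f,g)\|_{H^{7/8}}$.
\item If $c,\tilde c$ have norm at most $\ep$ in $H^{3/4}$, and $C\ep^2\le\delta\le\delta_0$, then
\[
\|c-\tilde c\|_{L^2}\le C_\delta x^{1-11\delta},\qquad x=\|f-\tilde f\|_{L^2}+\|g-\tilde g\|_{L^2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{Neta} and \eqref{L2a}, $\|Ec\|_{1,\delta_0}<\infty$. The lower bound for $E_m$ in the proof of Lemma~\ref{lem:back} gives $\|\Pi_Mc\|_{H^1}=O(M^{4\delta_0})$, so $c\in H^{3/4}$.

(ii) Apply Lemma~\ref{lem:back} to $w=u-\tilde u$. As $D(R)=O(R^{-1/10})$, letting $R\to\infty$ gives $c=\tilde c$.

(iii) Smallness of $u$ implies $|f|,|g|\le\eta$. Let $S=\|(f,g)\|_{H^{7/8}}$, and let $K<\infty$ be the least constant such that the remainder in \eqref{expansion} is at most $Kr^{-1/10}$ for $r\ge1$. For $M\ge1$, apply Lemma~\ref{lem:back} to $w=u(r,\theta+1/M)-u(r,\theta)$. Here $h_m=(e^{im/M}-1)c_m$ and
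\[
D(R)\le CSM^{-7/8}\log R+CKR^{-1/10}.
\]
Taking $R=R_1M^{10}$, with $R_1$ large, we get
\[
\Big(\sum_{M\le|m|\le2M}|c_m|^2\Big)^{1/2}\le M^{-4/5}\big(C_{R_1}S+CR_1^{-1/20}K\big).
\]
The choice $w=u$, $R=R_1$ bounds $c_0$ in the same way. So $\|c\|_{H^{3/4}}\le C_{R_1}S+CR_1^{-1/20}K<\infty$. Now Proposition~\ref{prop:data}(ii) gives $K\le C\|c\|_{H^{3/4}}$, and the last term is absorbed when $R_1$ is large.

(iv) By (ii) we may assume $x>0$. For $w=u-\tilde u$ we have $D(R)\le C(x\log R+R^{-1/10})$. Apply Lemma~\ref{lem:back} with $R=x^{-10}$, and use $\|(1-\Pi_{R^{1/4}})(c-\tilde c)\|_{L^2}\le CR^{-3/16}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Approximate solvability}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Constants here depend on $s$ and $k$. Take $\delta=C\ep^2$, as allowed by Lemma~\ref{lem:tame}, and $R=e^{\tau_0/\ep^2}$, where $\tau_0$ is a small constant. Then $R^\delta\le2$.

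(i) Let $\|c\|_{H^s}\le2\ep$, and write $f(c)$ for the incoming data of $U(c)$. By \eqref{L2b}, \eqref{tame} and \eqref{moser},
\[
\|\Phi_R(Z_R)-\Pi_{\sqrt R}\,\iota c\|_{H^s}\le C\tau_0\ep .
\]
Put $M=R^{1/(20s)}$. If first $\tau_0$ and then $\ep$ are small, \eqref{finiteR} gives
\[
\|\Pi_M(f(c)-c)\|_{H^s}\le C\tau_0\ep+C\ep R^{-1/20}\le\ep .
\]
So $c\mapsto\Pi_M(f_*+c-f(c))$ maps the ball of radius $2\ep$ in the finite-dimensional space $\Pi_MH^s$ to itself. It is continuous: by \eqref{finiteR}, $f(c)$ is a uniform limit of maps which are Lipschitz in $L^2$, by \eqref{lip} and \eqref{L2a}. Brouwer's theorem gives a fixed point, at which $\Pi_Mf(c)=\Pi_Mf_*$. Fix $k'\in(k,s)$. Theorem~\ref{thm:exist}(ii) gives $\|(f,g)\|_{H^{k'}}\le C\ep$, and hence $\|f-f_*\|_{H^k}\le C\ep M^{k-k'}$.

(ii) By Proposition~\ref{prop:converse}(iii), the two parameters have norm at most $C\ep$ in $H^{3/4}$. Let $h$ be their difference. On $|Z|\le C\ep$, the map $\Phi_R-\Id$ has Lipschitz constant $C\tau_0$. So \eqref{L2b}, \eqref{lip} and \eqref{finiteR} give
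\[
\|(f-\tilde f,g-\tilde g)-\iota h\|_{L^2}\le C\tau_0\|h\|_{L^2}+C\ep R^{-1/10}.
\]
The claim follows on taking $C\tau_0\le1/3$.
\end{proof}

\subsection{Linearization at a radial solution}

For a constant $\ep\in(0,\ep_0]$, the solution $u^\ep=U(\ep)$ is real and radial, since the iteration defining it preserves these properties. Let $Z^\ep$ and $(f^\ep,g^\ep)$ be its amplitude and data. For small $\ep$ and $h\in L^2$, the linearized equation
\[
\psi=Eh+GW\psi,\qquad W\psi=2\kappa(u^\ep)^2(2\psi+\bar\psi),
\]
is solved by contraction, in the norm $\|\cdot\|_{0,\delta}$ for any $\delta\in[C\ep^2,\delta_0]$. Let $\dot Z$ be the amplitude of $\psi$, and define the real-linear map
\[
L_Rh=D\Phi_R(Z^\ep(R))\,\dot Z_R .
\]
The operators $E$, $G$ and $W$ preserve the angular factors $\cos n\theta$ and $\sin n\theta$. So for $0\le n\le\sqrt R$ there are real-linear maps $L_n^\pm=L_n^\pm(\ep,R)$ of $\CC$ such that
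\[
L_R(\zeta\cos n\theta)=(L_n^-\zeta,L_n^+\zeta)\cos n\theta,\qquad\zeta\in\CC,
\]
and likewise for $\sin n\theta$. They depend only on $u^\ep|_{B_R}$, and hence continuously on $\ep$. We write them as matrices in the basis $1,i$.

\begin{prop}\label{prop:symbol}
Fix $T>0$. Let $2\ang n^2\le R\le e^{T/\ep^2}$, and put $X=4\kappa\ep^2\log\ang n$. Then $L_n^\pm=O_T(1)$, and up to an error $O_T(\ep^2)$,
\[
L_n^-=\begin{pmatrix}\cos X&0\\ \sin X-X\cos X&1\end{pmatrix}\ (n\text{ odd}),\qquad
L_n^-=\begin{pmatrix}1&-\sin X\\3X&\cos X+X\sin X\end{pmatrix}\ (n\text{ even}).
\]
The determinants of these two matrices are $\cos X$ and $\cos X+4X\sin X$.
\end{prop}

\begin{proof}
Constants may depend on $T$. Let $h=\zeta\cos n\theta$ with $|\zeta|=1$, and write $\dot Z=(b^-,b^+)\cos n\theta$. Put $\tau=\kappa\ep^2\log r$, $r_1=2\ang n$ and $r_2=2\ang n^2$. Up to $O(\ep^2)$, we have $\tau=X/4$ at $r_1$ and $\tau=X/2$ at $r_2$.

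\emph{The region $r\le r_1$.} By \eqref{K}, \eqref{small} and the second bound in \eqref{w2}, the source $F=W\psi$ satisfies $K_n(r_1)\le C\ep^2(1+K_n(r_1))$. So \eqref{amp} gives
\begin{equation}\label{start}
b^-(r_1)=\zeta+O(\ep^2),\qquad b^+(r_1)=(-1)^n\zeta+O(\ep^2).
\end{equation}

\emph{The equations for $r\ge r_1$.} By \eqref{small} and Theorem~\ref{thm:exist}(i), for $1\le r\le R$,
\begin{equation}\label{radial}
Z^\ep(r)=\ep(e^{-3i\tau},e^{3i\tau})+O(\ep^3).
\end{equation}
With \eqref{far}, this gives $r(u^\ep)^2=\ep^2(\Omega+O(\ep^2+r^{-1}))$, where
\[
\Omega=2+e^{2i\hat r+6i\tau}+e^{-2i\hat r-6i\tau}.
\]
By \eqref{VOP}, $b^\pm$ solve a linear system with coefficients $O(\ep^2/r)$. So they are bounded, and of bounded total variation, on $[r_1,R]$. Inserting \eqref{LG}, and using $\overline{e_n^\pm}=e_n^\mp$, we find
\begin{equation}\label{system}
\frac{db^\pm}{dr}=\pm\frac{i\kappa\ep^2}r\,\Omega\Big[\big(2b^\pm+\overline{b^\mp}\big)+\big(2b^\mp+\overline{b^\pm}\big)e^{\mp2i(\hat r+\phi_n)}\Big].
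\end{equation}
The error here is $O\big(\ep^2r^{-1}(\ep^2+r^{-1}+n^2r^{-2})\big)$, whose integral over $[r_1,R]$ is $O(\ep^2)$.

Each oscillating term in \eqref{system} has the form $\ep^2r^{-1}e^{\pm2i\Theta}$ times a bounded function of bounded variation, where $\Theta$ is one of $\hat r$, $\hat r+\phi_n$, $2\hat r+\phi_n$ and $\phi_n$. On any interval where $r\Theta'$ is monotone and bounded away from zero, integration by parts shows that such a term has integral $O(\ep^2)$. For the first three phases this applies on all of $[r_1,R]$. For the last it applies on $[r_1,r_2]$, since $-r\phi_n'=r-\sqrt{r^2-n^2}\ge n^2/(2r)$; when $n=0$ this interval is a point. On $[r_2,R]$ we may instead replace $e^{\pm2i\phi_n}$ by $1$, at a total cost $O(\ep^2)$, because $\phi_n\le n^2/r$. By Gronwall's inequality in $\tau$, $b^\pm$ are therefore given up to $O(\ep^2)$ by the two averaged systems below. We omit errors $O(\ep^2)$ from now on.

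\emph{The region $r_1\le r\le r_2$.} Here
\[
db^\pm/d\tau=\pm2i\big(2b^\pm+\overline{b^\mp}\big).
\]
Thus $b^-+\overline{b^+}$ is proportional to $e^{-6i\tau}$, and $b^--\overline{b^+}$ to $e^{-2i\tau}$. Let $2z_1$ and $2z_2$ be their values at $r_1$, and put $\beta^\pm=e^{\mp3i\tau}b^\pm$. At $r_2$ we obtain
\begin{equation}\label{middle}
\beta^-=z_1+e^{iX}z_2,\qquad\overline{\beta^+}=z_1-e^{iX}z_2 .
\end{equation}

\emph{The region $r_2\le r\le R$.} Now the right side of the averaged system has the additional term $\pm ie^{\pm6i\tau}(2b^\mp+\overline{b^\pm})$. In terms of $\beta^\pm$ the system is
\[
d\beta^\pm/d\tau=\pm i\Re(2\beta^\pm+4\beta^\mp).
\]
So $\Re\beta^\pm$ and $\beta^-+i\tau\Re(2\beta^-+4\beta^+)$ are constant. By \eqref{radial} and the definition of $\Phi_R$, the value of the last quantity at $r=R$ is $L_n^-\zeta$. Evaluating it at $r_2$ gives
\[
L_n^-\zeta=z_1+e^{iX}z_2+iX\Re\big(3z_1-e^{iX}z_2\big).
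\]
By \eqref{start}, $(z_1,z_2)$ is $(i\Im\zeta,\Re\zeta)$ for odd $n$, and $(\Re\zeta,i\Im\zeta)$ for even $n$. This gives the two matrices. The bound for $L_n^+$ holds because $b^\pm(R)$ and $D\Phi_R(Z^\ep(R))$ are bounded.
\end{proof}

We estimate the nonlinear remainder one Fourier coefficient at a time, so that only the $L^2$ norm of the perturbation enters.

\begin{lemma}\label{lem:quad}
Fix $0<\delta\le\delta_0/3$. Let $\ep$ and $\|c\|_{H^{3/4}}$ be small, depending on $\delta$. Let $(f,g)$ be the data of $U(c)$, and put $h=c-\ep$. For $R\ge2$, every Fourier coefficient of
\[
(f,g)-(f^\ep,g^\ep)-L_Rh
\]
is bounded by $C_\delta\big(R^{4\delta}\|h\|_{L^2}^2+R^{-1/10}\big)$.
\end{lemma}

\begin{proof}
Put $w=U(c)-u^\ep$ and $Q=N[u^\ep+w]-N[u^\ep]-Ww$. Then
\[
w-\psi=G\big(W(w-\psi)+Q\big),\qquad|Q|\le C\ang r^{-1/2}|w|^2 .
\]
Let $\Pi^n$ project onto the pair of modes $\pm n$; it commutes with $G$ and $W$. We have $|Q_{\pm n}(r)|\le C\ang r^{-1/2}\|w(r,\cdot)\|_{L^2}^2$. So \eqref{L4} and \eqref{lip} give $\|\Pi^nQ\|'_{0,3\delta}\le C_\delta\|h\|_{L^2}^2$. By \eqref{L2a} and absorption, $\Pi^nW(w-\psi)$ obeys the same bound. Using \eqref{L2a} again, for $\Pi^n(w-\psi)$ and for $w$, we get
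\[
\|\Pi^n(Z_R-Z^\ep(R)-\dot Z_R)\|_{L^2}\le C_\delta R^{3\delta}\|h\|_{L^2}^2,\qquad\|Z_R-Z^\ep(R)\|_{L^2}\le CR^\delta\|h\|_{L^2}.
\]
Now expand $\Phi_R(Z_R)$ about $Z^\ep(R)$. The derivative there is independent of $\theta$ and has norm $O(\log2R)$. The Taylor remainder has $L^1$ norm $O(R^{2\delta}\log^2(2R)\|h\|_{L^2}^2)$. The lemma follows from \eqref{finiteR}.
\end{proof}

\subsection{Incoming data that are not attained}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
For large odd $m$, let $R_m=m^{20k}$. Apply Proposition~\ref{prop:symbol} with $T=20k$. By the intermediate value theorem there are $\ep_m>0$ with
\[
\det L_m^-(\ep_m,R_m)=0,\qquad4\ep_m^2\log m\to\pi/2 .
\]
Since $L_m^-i=i+o(1)$, the range of this map is a real line $\ell_m\subset\CC$, and $\ell_m\to i\RR$. From now on $\ep=\ep_m$. We set $\rho_m=|f^\ep|$, and recall that $f^\ep=\ep+O(\ep^3)$.

(i) Suppose that, for infinitely many odd $m$, some small solution satisfies \eqref{forbidden}. Multiply it by the unimodular constant $\sigma_m=f^\ep/\rho_m$, which tends to $1$. The resulting solution has data with $\|(f,g)\|_{H^k}\le\Gamma$ and
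\begin{equation}\label{hyp}
\|f-f^\ep-\sigma_mm^{-q}\cos m\theta\|_{L^2}\le\tfrac12m^{-q}.
\end{equation}
By Proposition~\ref{prop:converse}(iii), its parameter $c$ lies in $H^{3/4}$. So $\|g\|_{L^2}=\|f\|_{L^2}\to0$, by Proposition~\ref{prop:data}(ii). Interpolation gives $\|(f,g)\|_{H^{7/8}}\to0$, and hence $\|c\|_{H^{3/4}}\to0$.

Fix $k_1\in(q/2,k)$, and then $\delta\le\delta_0/3$ with $102k\delta<2k_1-q$. For large $m$, Lemma~\ref{lem:quad} and Proposition~\ref{prop:converse}(iv) apply with this $\delta$. With $h=c-\ep$, the latter gives
\begin{equation}\label{hx}
\|h\|_{L^2}\le Cx^{1-11\delta},\qquad x:=\|f-f^\ep\|_{L^2}+\|g-g^\ep\|_{L^2}\to0 .
\end{equation}

We claim that $x\le m^{-k_1}$ for large $m$. If not, pass to a subsequence on which $x>m^{-k_1}$, and put
\[
M=(2\Gamma/x)^{1/k}\le Cm^{k_1/k},\qquad R=x^{-20}\le R_m .
\]
For $0\le n\le M$, Proposition~\ref{prop:symbol} applies at this radius, with $|X|\le\frac{k_1}k\frac\pi2+o(1)$. In this range both determinants are bounded below, so the maps $L_n^+(L_n^-)^{-1}$ are uniformly bounded. By \eqref{hx}, the error in Lemma~\ref{lem:quad} is $O(x^{2-102\delta})$. Eliminating the sine and cosine coefficients of $h$, and summing over $n\le M$, we find
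\[
\|\Pi_M(g-g^\ep)\|_{L^2}\le C\|f-f^\ep\|_{L^2}+CM^{1/2}x^{2-102\delta}.
\]
Also $\|(1-\Pi_M)g\|_{L^2}\le\Gamma M^{-k}=x/2$, and $\|f-f^\ep\|_{L^2}\le2m^{-q}$. Since $M\le Cx^{-1}$, we conclude that
\[
x\le\tfrac12x+Cm^{-q}+Cx^{3/2-102\delta}.
\]
The last two terms are $o(x)$, a contradiction. This proves the claim.

Now use Lemma~\ref{lem:quad} with $R=R_m$. By the claim and \eqref{hx}, the coefficient of $\cos m\theta$ in $f$ lies within
\[
C\big(m^{-2k_1+102k\delta}+m^{-2k}\big)=o(m^{-q})
\]
of the line $\ell_m$. By \eqref{hyp}, it also lies within $2^{-1/2}m^{-q}$ of $\sigma_mm^{-q}$. This is impossible, because $\sigma_m\to1$ and $\ell_m\to i\RR$.

(ii) Carry out the construction of $\ep_m$ with $k=8s+16$, and take $\delta=\delta_0/3$. Let $\zeta$ be a unit vector in the kernel of $L_m^-(\ep_m,R_m)$. Put $t=m^{-k}$ and $c=\ep+t\zeta\cos m\theta$. Then $c\to0$ in $H^{k-1}$, so the data $(f,g)$ of $U(c)$ tend to zero in $H^{k-2}$, by Theorem~\ref{thm:exist}(ii). By Lemma~\ref{lem:quad} with $R=R_m=t^{-20}$, each Fourier coefficient of $f-f^\ep$ is $O(t^{2-80\delta})$. Splitting at frequency $m^2$, we get
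\[
\|f-f^\ep\|_{H^s}\le Cm^{2s+1}t^{2-80\delta}+Cm^{2(s-k+2)}\le Ct^{3/2}.
\]
On the other hand, Proposition~\ref{prop:converse}(iv) gives $t\le C(t^{3/2}+\|g-g^\ep\|_{L^2})^{1-11\delta}$. So $\|g-g^\ep\|_{L^2}\ge t^{5/4}$ for large $m$, and $U(c)$ and $u^\ep$ are the required solutions.
\end{proof}

\subsection{Nonuniqueness for a large disc}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Fix a large $R$, and define $\ep_\pm>0$ by $\ep_-^2\log R=3/4$ and $\ep_+^2\log R=9/10$. Consider the equation
\[
u=Ec+G(1_{B_R}N[u]),\qquad u\in C(\overline{B_R}),\quad c\in H^1 .
\]
On radial functions $G$ is a Volterra operator, so $u^\ep|_{B_R}$ solves this equation for $c=\ep$. By \eqref{L2a} and elliptic regularity, $G1_{B_R}$ is compact on $C(\overline{B_R})$. The linearization $\Id-G1_{B_R}W$ is injective by the contraction estimate, hence invertible. The implicit function theorem gives a solution $u(c)$, real-analytic in $c$ near the segment $[0,\ep_+]$. We extend it to $\RR^2$ by the same formula.

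For $F\in L^2(B_R)$, extended by zero, let $(\mathcal TF)_n$ be the final value of the incoming amplitude $a_n^-$ of $GF$. Then $GF-E\mathcal TF$ is the outgoing resolvent applied to $F$. For $|n|\ge R$, \eqref{G} gives $|(\mathcal TF)_n|\le C\int_0^R|J_nF_n|\,r\,dr$. As $|J_n(r)|\le(r/2)^{|n|}/|n|!$, the map $\mathcal T:L^2(B_R)\to H^1$ is compact. Thus $u(c)$ solves the scattering problem with incident wave $E\cF(c)$, where
\[
\cF(c)=c+\mathcal T\big(1_{B_R}N[u(c)]\big).
\]
This is a compact perturbation of the identity, and it commutes with rotations and reflections.

Let $d_n(\ep)$ be the real determinant of $D\cF(\ep)$ on $\CC\cos n\theta$. It is analytic in $\ep$ and $d_n(0)=1$, so its zeros are isolated. Also $d_n\to1$ as $n\to\infty$, uniformly on $[0,\ep_+]$. Let $m$ be the largest odd integer with $2\ang m^2\le R$. On this mode, $D\cF(\ep)$ is the map $\zeta\mapsto b^-(R)$ from the proof of Proposition~\ref{prop:symbol}. Since $R/r_2\to1$, \eqref{middle} gives
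\[
d_m(\ep)=\cos(2\ep^2\log R)+o(1)\qquad(R\to\infty).
\]
Hence $d_m(\ep_-)>0>d_m(\ep_+)$.

Let $n\ge m$ be the largest index such that $d_n$ changes sign at some point $\ep_*\in(\ep_-,\ep_+)$. Consider the map $h\mapsto(1-\Pi_0)\cF(\ep+h)$ on the closed complex span of $\cos jn\theta$, $j\ge1$, in $H^1$, regarded as a real space. It vanishes at $h=0$. For $\ep\ne\ep_*$ near $\ep_*$, its Leray--Schauder index there is $\prod_{j\ge1}\operatorname{sgn}d_{jn}(\ep)$. By the choice of $n$, this changes sign at $\ep_*$. Homotopy invariance of the degree then gives zeros $(\ep,h)$, with $h\ne0$, arbitrarily close to $(\ep_*,0)$; this is Krasnosel'skii's bifurcation argument \cite{Kr}.

At such a zero, $\cF(\ep+h)$ is a constant $\rho$, while $u(\ep+h)$ is nonradial because $\ep+h$ is nonconstant. Finally, $\rho$ can be taken arbitrarily close to $\cF(\ep_*)$, whose modulus is $\ep_*+O(\ep_*^3)<(\log R)^{-1/2}$ by \eqref{radial}.
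\end{proof}

\end{document}
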